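\documentclass[onecolumn,nofootinbib,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\inst}{\mathrm{inst}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Holomorphic anomaly and its equivalence to the modular anomaly\\
in $SU(N)$ $\mathcal{N}=2^*$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\Omega$ deformed partition function of $SU(N)$ gauge theory with a massive adjoint hypermultiplet, for every $N$. We prove to all orders that its amplitudes are polynomials in the propagators of the Seiberg-Witten curve with rational coefficients, and that they obey the refined holomorphic anomaly equations and the gap condition. Together with regularity in the massless limit, these properties determine them. We also prove that the $N(N-1)/2$ components of the holomorphic anomaly are jointly equivalent to the single modular anomaly equation in the bare coupling.
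\end{abstract}
\maketitle

The low energy physics of $\mathcal{N}=2$ gauge theories in four dimensions is encoded in the periods of a family of curves \cite{SW}. Nekrasov's partition function recovers this information from instantons \cite{Nek}. Its expansion in the parameters $\ep_1,\ep_2$ of the $\Omega$ background begins with the prepotential and continues with an infinite sequence of gravitational couplings $F^{(n,g)}$. The instanton sum defines them only as power series at weak coupling.

Topological string theory predicts their form on the whole Coulomb branch. They should be polynomials in a propagator with rational coefficients. They should obey the refined version \cite{KW,HK} of the holomorphic anomaly equation \cite{BCOV}, and have a gap wherever a hypermultiplet becomes massless. For the $SU(2)$ theory with a massive adjoint hypermultiplet, called $\mathcal{N}=2^*$, this prediction was worked out in \cite{HKK} and matched with instanton counting in low orders.

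The $\mathcal{N}=2^*$ theory has a second anomaly, which describes how the mass expansion depends on the Eisenstein series $E_2$ of the bare coupling. It was found for the prepotential in \cite{MNW}, and extended to the $\Omega$ background and to higher rank in \cite{Billo}. Huang \cite{Huang} showed that the two anomaly equations are equivalent for $SU(2)$, taking the polynomial form of the amplitudes from \cite{HKK}. A related derivation for elliptic Calabi-Yau threefolds is in \cite{HKatzK}. Two questions remain. One is whether the instanton sum really has the predicted form. The other is what the equivalence could mean for $N>2$, where the holomorphic anomaly consists of $N(N-1)/2$ equations and the modular anomaly of only one.

In this paper we answer both questions for all $N$. We use two published facts about the instanton sum: its genus zero limit \cite{NO,GL}, and the blowup formula of Kuhn, Leigh and Tanaka \cite{KLT}. Using blowup formulas as recursions goes back to Nakajima and Yoshioka \cite{NY}. Their modular properties were studied in \cite{HSW}, and Sun \cite{Sun} found that they are consistent with the holomorphic anomaly, when the latter is assumed. We show that here the blowup formula implies it. The main point is that the theta function in the blowup formula is evaluated at a special point of the Jacobian, where a Wronskian never vanishes. We also use the wave function description of the anomaly \cite{ABK}. All expansions in $\ep_1,\ep_2$ are formal.

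First we describe the curve. Let $E$ be an elliptic curve with Weierstrass invariants $g_2,g_3$. For the lattice $\mathbb{Z}+\tau_0\mathbb{Z}$ these are constant multiples of $E_4(\tau_0),E_6(\tau_0)$, and we write $q=e^{2\pi i\tau_0}$. It is convenient to keep the decoupled $U(1)$ modulus $u_1$, and to set $H(k)=(k-u_1)^N+\sum_{j=2}^Nu_j(k-u_1)^{N-j}$. The Seiberg-Witten curve $\Sigma$ and its differential are \cite{curve}
\be\label{curve}
R(k,z)=\exp\Big(-\sum_{j\ge2}\frac{\wp^{(j-2)}(z)}{j!}(-m\partial_k)^j\Big)H(k)=0,
\qquad \lambda=\frac{k\,dz}{2\pi i}.
\ee
Near $z=0$ one uses $\tilde k=k+m\zeta(z)$, and the equation becomes $f:=\sigma(z-m\partial_{\tilde k})H(\tilde k)=\sigma(z)R=0$. The curve is completed by one smooth point $P$, where $z$ is a local coordinate and $z\tilde k\to Nm$. When $\Sigma$ is smooth and $m\neq0$, it has genus $N$ and is an $N$-fold cover $\pi:\Sigma\to E$. The residue divisor of $2\pi i\lambda$ is $m(NP-\pi^*0)$.

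The singular curves form an irreducible hypersurface $\Delta(u,m,g_2,g_3)=0$, where we take $\Delta$ to be an irreducible polynomial. For $N=2$ we have $\Delta=4u_2^3-g_2m^4u_2-g_3m^6$. For $N\ge3$ the hypersurface is irreducible even at fixed $m,g_2,g_3$, as we now check. At a point $(k,z)$ with $z\ne0$, use the derivatives $\partial_k^jR$, $0\le j<N$, as coordinates on the space of $u$. The conditions for a singularity are
\[
R=\partial_kR=0,\qquad \sum_{j\ge2}\frac{\wp^{(j-1)}(z)}{j!}(-m\partial_k)^jR=0 .
\]
Over $\wp'(z)\ne0$ they define an affine bundle of total dimension $N-1$. Where $\wp'=0$ we have $\wp''\ne0$, so the conditions are independent or inconsistent. At $z=0$ the equations $\partial_zf=f=\partial_{\tilde k}f=0$ are triangular in $H,H',H''$. These special values of $z$ thus contribute dimension at most $N-2$. Every component of a locus cut out by three equations has dimension at least $N-1$, so there is only one component.

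Let $M\subset\mathbb{C}^{N+3}$ be the complement of $m\Delta(g_2^3-27g_3^2)=0$. Let $\widetilde M$ be its universal cover, and $\cO$ the ring of rational functions regular on $M$. There are two scaling symmetries. Both give $u_j$ weight $j$. The first, mass dimension, gives $m$ weight one. The second rescales the lattice, gives $g_2,g_3$ weights $4,6$, and preserves $\lambda$.

Suppose that $m$ is small compared with the differences of the roots $\kappa_\alpha$ of $H$. Outside a small disc around $z=0$, the sheets of $\Sigma$ are then $k_\alpha(z)=\kappa_\alpha+O(m^2)$. The lifts $A_\alpha,B_\alpha$ of the two cycles of $E$ form a symplectic basis. We put
\be
a_\alpha=\oint_{A_\alpha}\lambda,\quad a^D_\alpha=\oint_{B_\alpha}\lambda,\quad
\omega_i=\frac{\partial\lambda}{\partial u_i},\quad \Pi_{\alpha i}=\oint_{A_\alpha}\omega_i,\quad
\tau=\frac{\partial a^D}{\partial a}.
\ee
The $\omega_i$ are a basis of holomorphic differentials. We have $\omega_1=dz/2\pi i$, while the others have zero trace over $E$, so they belong to the Prym part of the cohomology. The vector $U=(1,\dots,1)$ obeys $\tau U=\tau_0U$ and is tangent to the subtorus $\pi^*E$ of the Jacobian. A \emph{frame} is any pair obtained from $(a,a^D)$ by acting with $Sp(2N,\mathbb{Z})$ and adding integer multiples of $m$. Analytic continuation along a loop in $M$ is a change of frame.

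To define the propagator, choose algebraic de Rham classes $\eta^i$ over $M$ with $\langle\omega_i,\eta^j\rangle=\delta_i^j$ and $\langle\eta^i,\eta^j\rangle=0$, where $\langle\omega,\eta\rangle=\sum_\alpha(\oint_{A_\alpha}\omega\oint_{B_\alpha}\eta-\oint_{B_\alpha}\omega\oint_{A_\alpha}\eta)$. We take $\eta^1\propto\wp\,dz$ and the others in the Prym part, all homogeneous under both scalings. They exist because $M$ is affine: lift the dual basis, then subtract suitable multiples of the $\omega_j$. Each can be represented by $dz/\partial_kR$ times a polynomial in $k,\wp,\wp'$, with coefficients rational in the parameters. Set
\be\label{S}
\Xi_{\alpha i}=\oint_{A_\alpha}\eta^i,\qquad S=\frac{1}{2\pi i}\Pi^{-1}\Xi .
\ee
The pairings say that $S$ is symmetric and that the $B$ periods of the $\eta^i$ are $\tau\Xi+\Pi^{-T}$. Only the entries $S^{ij}$ with $i,j\ge2$ will occur in the amplitudes, and $\cO[S]$ denotes polynomials in those entries. The Gauss-Manin connection is algebraic, so $\Pi^{-1}\partial_{u_k}\Pi$ and $\partial_{u_k}S$ have entries in $\cO[S]$. Hence the derivatives
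\[
D_iG=\Pi_{\alpha i}\partial_{a_\alpha}G,\qquad D_iD_jG=\Pi_{\alpha i}\Pi_{\beta j}\partial_{a_\alpha}\partial_{a_\beta}G
\]
preserve $\cO[S]$.

Next we recall the partition function. Write $\ep=\ep_1+\ep_2$, $\hbar=\ep_1\ep_2$, $\mu=m+\ep/2$ and $a_{\alpha\beta}=a_\alpha-a_\beta$. The instanton sum is $Z_\inst=\sum_Yq^{|Y|}\prod_\chi(\chi-\mu)/\chi$. Here $Y$ runs over $N$-tuples of partitions, and $\chi$ over the tangent weights of the instanton moduli space at $Y$. Let
\[
\gamma(x)=\big[4\sinh(\ep_1\partial_x/2)\sinh(\ep_2\partial_x/2)\big]^{-1}\log x
=\frac1\hbar\Big(\frac{x^2}{2}\log x-\frac{3x^2}{4}-\frac{\ep^2-2\hbar}{24}\log x+\cdots\Big).
\]
The full partition function $Z=e^{F/\hbar}$ is
\be\label{Z}
Z=Z_\inst\exp\Big(-\frac{\pi i\tau_0\,a\cdot a}{\hbar}+\sum_{\alpha<\beta}\sum_\pm\big[\gamma(a_{\alpha\beta}\pm\ep/2)-\gamma(a_{\alpha\beta}\pm m)\big]\Big).
\ee
The first fact we use \cite{NO,GL} is that $F=\sum_{s\ge0}F_s$, where $F_s$ is a homogeneous polynomial of degree $s$ in $\ep_1,\ep_2$, and that as series in $q$
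\be\label{SWrel}
\partial_aF_0=-2\pi i\,a^D .
\ee
Both sides are $-2\pi i\tau_0a+O(m^2)$ with our choice of cycles. The instanton coefficients of $F_s$ are polynomial in $m$ and rational in $a$, with poles only at $a_{\alpha\beta}=0$. We show below that odd $s$ do not occur, so $F=\sum\ep^{2n}\hbar^gF^{(n,g)}$. By a \emph{constant} we always mean a quantity independent of $a$.

We can now state the results, which hold for every $N\ge2$.

\medskip
\noindent(A) \emph{The $F^{(n,g)}$ converge at weak coupling and continue analytically to $\widetilde M$, up to constants if $n+g\le1$. For $n+g\ge2$ they lie in $\cO[S]$, have degree at most $3g+2n-3$ in $S$, and satisfy}
\be\label{HAE}
\frac{\partial F^{(n,g)}}{\partial S^{ij}}=\frac12\Big[D_iD_jF^{(n,g-1)}+{\sum_{n_1,g_1}}'D_iF^{(n_1,g_1)}D_jF^{(n-n_1,g-g_1)}\Big],\qquad 2\le i,j\le N .
\ee
The prime omits $(n_1,g_1)=(0,0),(n,g)$, the first term is absent for $g=0$, and the derivative is defined by $\delta F=\sum_{i,j}\delta S^{ij}\,\partial F/\partial S^{ij}$.

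\medskip
\noindent(B) \emph{At a general point of $\Delta=0$ there is a frame, reached by analytic continuation, in which $t=a_{12}-m$ is a local equation for the discriminant and}
\be\label{gap}
F=-\hbar\gamma(t)+\text{holomorphic terms}.
\ee
\emph{Given the amplitudes with $n+g\le1$, the $F^{(n,g)}$ are the only elements of $\cO[S]$ of mass dimension $2-2n-2g$ that satisfy (\ref{HAE}) and (\ref{gap}) and are regular at $m=0$.}

\medskip
\noindent(C) \emph{For $n+g\ge2$ let $\cG^{(n,g)}$ be any polynomials in $S$ with coefficients rational in $u_2,\dots,u_N,m,g_2,g_3$. For $n+g\le1$ let $\cG^{(n,g)}=F^{(n,g)}$, with the classical term $-\pi i\tau_0\,a\cdot a$ removed. The $\cG^{(n,g)}$ satisfy all the equations (\ref{HAE}) if and only if, for $n+g\ge2$, their mass expansions satisfy}
\be\label{MAE}
\partial_{E_2}\cG^{(n,g)}\big|_a=\frac1{24}\sum_\alpha\Big[\partial_{a_\alpha}^2\cG^{(n,g-1)}+\sum_{n_1,g_1}\partial_{a_\alpha}\cG^{(n_1,g_1)}\partial_{a_\alpha}\cG^{(n-n_1,g-g_1)}\Big].
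\ee

\medskip
For $N=2$ and $a_1=-a_2=a$, the factor $1/24$ becomes $1/48$, and (C) is the equivalence of \cite{Huang} for the $\mathcal{N}=2^*$ theory. We shall repeatedly use a standard extension principle. Suppose a function is holomorphic off an irreducible hypersurface and has a pole of order at most $p\ge0$ near one point of it. Then it has a pole of order at most $p$ along all of it.

We begin the proof with the blowup formula. Superscripts $(1)$ and $(2)$ denote the replacement of $(\ep_1,\ep_2)$ by $(\ep_1,\ep_2-\ep_1)$ and by $(\ep_1-\ep_2,\ep_2)$. For half-integer $j$, let
\[
s_j(x)=\prod_{\substack{b,b'\ge0\\ b+b'\le|j|-3/2}}\Big(x+\mathrm{sgn}(j)\big[(b+\tfrac12)\ep_1+(b'+\tfrac12)\ep_2\big]\Big),\qquad
L_\nu=\prod_{\alpha\ne\beta}\frac{s_{\nu_{\alpha\beta}-1/2}(a_{\alpha\beta}-m)}{s_{\nu_{\alpha\beta}-1/2}(a_{\alpha\beta}+\ep/2)} .
\]
The second fact we use is the Main Theorem of \cite{KLT}. It expresses the equivariant $\chi_y$ genera of framed sheaves on the blown up plane as those on the plane times an explicit theta quotient. Insert the fixed point weights of \cite{NY}, and scale all weights and $\log y$ to zero at the same rate. For every integer $l$, and with $\mu$ held fixed, this gives
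\be\label{KLT}
\sum_{\substack{\nu\in\mathbb{Z}^N\\ \nu\cdot U=l}}q^{\nu^2/2}L_\nu\,Z^{(1)}_\inst(a+\ep_1\nu)Z^{(2)}_\inst(a+\ep_2\nu)
=\frac{Z_\inst(a)}{\prod_{j\ge1}(1-q^j)^N}\sum_{\substack{\nu\in\mathbb{Z}^N\\ \nu\cdot U=l}}q^{\nu^2/2}.
\ee
Two linear operators control this equation:
\be
\mathsf{B}_0h=\frac{h^{(1)}}{\hbar^{(1)}}+\frac{h^{(2)}}{\hbar^{(2)}}-\frac h\hbar,\qquad
\mathsf{B}_1h=\frac{h^{(1)}-h^{(2)}}{\ep_2-\ep_1}.
\ee
A homogeneous polynomial $h(\ep_1,\ep_2)$ of positive degree is determined by $\mathsf{B}_0h$ and $\mathsf{B}_1h$. Indeed $1/\hbar^{(1)}+1/\hbar^{(2)}=1/\hbar$, so if both vanish then $h=h^{(1)}=h^{(2)}$. The polynomial $h$ is then periodic in each variable, and hence zero.

As a first application we show that the odd $F_s$ vanish. (A $K$-theoretic form of this symmetry is proved in \cite{AKL}.) The weights come in pairs $\chi,\ep-\chi$, so $Z_\inst$ is even in $m$. By homogeneity, the instanton part of $F_s$ then has parity $(-1)^s$ in $a$. Both $Z_\inst(a)$ and $Z_\inst(-a)$ satisfy (\ref{KLT}). Suppose they differ. Let $\delta$ be the first nonzero $q$-coefficient of $\hbar$ times their difference, and let $\delta_s$, with $s$ odd, be its lowest term in $\ep_1,\ep_2$. The equation with $l=0$ gives $\mathsf{B}_0\delta=0$. Using this, the equations with $1\le l\le N$ give at lowest order
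\[
\sum_{|I|=l}\ \prod_{\alpha\in I,\,\beta\notin I}\Big(1+\frac{m}{a_{\alpha\beta}}\Big)\sum_{\alpha\in I}\partial_{a_\alpha}\mathsf{B}_1\delta_s=0,\qquad I\subset\{1,\dots,N\}.
\]
This linear system is nondegenerate for generic $a$: at $a_\alpha=\alpha m$ only $I=\{N-l+1,\dots,N\}$ contributes, and the system is triangular. So $\partial_a\delta_s$ is killed by $\mathsf{B}_0$ and $\mathsf{B}_1$, and vanishes. Since $\delta_s$ is odd in $a$, it is zero, a contradiction.

We now put (\ref{KLT}) in a form that makes sense in any frame. For a real characteristic $c=(c',c'')$ define
\be\label{Zhat}
Z^{[\nu]}=Z^{(1)}\big(a+\ep_1\nu,m+\tfrac{\ep_1}2\big)\,Z^{(2)}\big(a+\ep_2\nu,m+\tfrac{\ep_2}2\big),\qquad
\widehat Z_c=\sum_{\nu\in\mathbb{Z}^N+c'}e^{2\pi i\nu\cdot c''}Z^{[\nu]} .
\ee
The shifts of $m$ keep $\mu$ fixed. Summing a geometric series gives $\gamma(x)-\gamma^{(1)}(x+j\ep_1)-\gamma^{(2)}(x+j\ep_2)=\log s_j(x)$. So the one-loop factor in (\ref{Z}) contributes $L_\nu$ to $Z^{[\nu]}/Z$, and the classical factor contributes $q^{\nu^2/2}$. Let $\mathcal{C}$ be the plane of characteristics $c=(z'U,z''U)$. Only the classical term depends on $a\cdot U$, so (\ref{KLT}) implies
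\be\label{blow}
\widehat Z_c=C\,\vartheta_c\,Z\qquad\text{for all }c\in\mathcal{C},
\ee
with $C=1$ and $\vartheta_c=\big(\theta[z',z''](0|\tau_0)/\prod_j(1-q^j)\big)^N$.

More generally, we call $Z=\exp(\sum_{s\ \mathrm{even}}F_s/\hbar)$ a \emph{solution} in a given frame if it obeys (\ref{SWrel}) and (\ref{blow}). Here $\vartheta_c$ may be any constant independent of $\ep_1,\ep_2$, and $C=1+O(\ep_1,\ep_2)$ any constant independent of $c$. Adding constants to the $F_s$ preserves this property.

Taylor expansion gives
\be\label{expand}
Z^{[\nu]}/Z=\exp\big(\pi i\,\nu\cdot\tau\nu+2\pi i\,\nu\cdot v+\rho+r(\nu)\big),\qquad v=\tfrac12\partial_ma^D\big|_a .
\ee
Here $\rho=\sum_{j\ge0}\rho_j$ is independent of $\nu$, and $r=\sum_{j\ge1}r_j$ has $r(0)=0$. The index $j$ is the degree in $\ep_1,\ep_2$. Each $r_j$ is a polynomial in $\nu$, built from derivatives of the $\partial_aF_s$. The term $F_s$ first appears in
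\be\label{first}
\rho_{s-2}=\mathsf{B}_0F_s+\cdots,\qquad r_{s-1}=\nu\cdot\partial_a\mathsf{B}_1F_s+\cdots,
\ee
where the dots involve only lower $F_{s'}$. The sums in (\ref{Zhat}) are therefore derivatives of the theta function $\theta[c](v+\xi|\tau)$ at $\xi=0$.

We need to know this theta function geometrically. Let $c_*=(U/2,U/2)$ and $\Theta(\xi)=\theta[c_*](v+\xi|\tau)$. We claim that the following hold everywhere on $\widetilde M$.

\medskip
\noindent(i) \emph{The zero divisor of $\Theta$ in the Jacobian consists of the classes $\mathcal{D}-(N-1)P$, with $\mathcal{D}$ effective of degree $N-1$.}

\noindent(ii) \emph{The function $\Theta(zU)$ vanishes to order exactly $N$ at $z=0$. The $N+1$ functions $\Theta(zU)$, $\partial_{\xi_\alpha}\Theta(zU)$ are linearly independent modulo $z^{N+1}$.}

\medskip
These statements reflect the fact that $\Sigma$ is a tangential cover of $E$ \cite{TV}. For $N=2$ a related theta identity appears in \cite{MM}. To prove them, write $2\pi i\,\omega_j=-(\partial_{u_j}f/\partial_{\tilde k}f)\,dz$. At $P$ we have $\partial_{\tilde k}f\sim mN\tilde k^{N-2}$, and $\partial_{u_j}f\sim mj\,\tilde k^{N-j-1}$ for $j\ge2$. So $\omega_j$ vanishes at $P$ to order exactly $j-1$, for all $1\le j\le N$. The form $dz/\partial_{\tilde k}f$ has no zeros away from $P$, and $\partial_{u_N}f=\sigma(z)$. The divisor of $\omega_N$ is therefore
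\be\label{K}
K=\pi^*0+(N-2)P .
\ee
Let $\mathcal{A}$ be the Abel map, and let $\mathcal{K}$ be the vector of Riemann constants, with $2\mathcal{K}=\mathcal{A}(K)$. Put $e=\mathcal{A}((N-1)P)-\mathcal{K}$. By Riemann's theorem, $\theta(e+\xi)$ has the divisor described in (i).

The orders of vanishing show that the divisor $NP$ is nonspecial. Thus $\xi=\mathcal{A}(P_1+\dots+P_N-NP)$ is a local isomorphism from the symmetric product, for $P_i$ near $P$. The theta divisor pulls back to $z_1\cdots z_N=0$, where $z_i=z(P_i)$. Give each $z_i$ weight one. After rescaling the $\omega_j$, the linear coordinates $t_j=\sum_i\int_P^{P_i}\omega_j$ on $\xi$ have leading terms $\sum_iz_i^j/j$. Hence, up to a nonzero factor and terms of weight above $N$,
\[
\theta(e+\xi)=\text{coefficient of }x^N\text{ in }\exp\Big(\sum_{j=1}^N(-1)^{j-1}t_jx^j\Big).
\]
On the line $\xi=zU$ we have $t_1\propto z$ and $t_j=0$ for $j\ge2$, because the $A$ periods of a Prym differential sum to zero. On this line $\theta$ has order $N$, and $\partial_{t_j}\theta$ has order $N-j$. This proves (ii) for $\theta(e+\xi)$.

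It remains to compare $e$ with $v$. The differential $\partial_m\lambda|_a$ has zero $A$ periods and residue divisor $(NP-\pi^*0)/2\pi i$. By the reciprocity law and (\ref{K}), $2v=\mathcal{A}(NP-\pi^*0)=2e$ modulo periods. So $\theta(e+\xi)$ equals $\theta[c](v+\xi)$ up to a nonvanishing factor, for some half-integer characteristic $c$. By continuity $c$ is the same on all of $\widetilde M$. As $m\to0$ we have $v\to0$ and $\tau\to\tau_0\mathbf{1}$, so $\theta[c](v+zU)$ tends to a product of $N$ Jacobi theta functions of $z$. This product must vanish to order $N$ at $z=0$. Every factor is therefore odd, and $c=c_*$. This proves (i) and (ii).

Property (ii) turns (\ref{blow}) into a recursion without singularities on $\widetilde M$. For a polynomial $p(\nu)$ let $\langle p\rangle_z=p(\partial_\xi/2\pi i)\Theta(zU)$. Equation (\ref{blow}) for $c=c_*+(0,zU)$ says that $e^{\rho_0}\langle1\rangle_z$ is constant and that $\langle e^r\rangle_z=Ce^{\rho_0-\rho}\langle1\rangle_z$. By (ii) there are linear combinations $\ell_0,\dots,\ell_N$ of the functionals $\partial_z^j\langle\,\cdot\,\rangle_z|_{z=0}$, $0\le j\le N$, which are dual to $1,\nu_1,\dots,\nu_N$. Their coefficients are holomorphic on $\widetilde M$. We obtain
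\be\label{rec}
\ell_\alpha(e^r)=0\quad(1\le\alpha\le N),\qquad
\partial_a\Big[\rho+\log\ell_0(e^r)+\log\partial_z^N\langle1\rangle_z\big|_{z=0}\Big]=0 .
\ee
By (\ref{first}), the first equation in degree $s-1$ gives $\mathsf{B}_1\partial_aF_s$, and the second in degree $s-2$ gives $\mathsf{B}_0\partial_aF_s$. Both are expressed by lower gradients and their derivatives, and together they determine $\partial_aF_s$. Thus \emph{in any frame reached by analytic continuation, a solution is unique up to constants}.

The recursion also produces holomorphic functions on $\widetilde M$ as candidates for the gradients $\partial_aF_s$. For generic large $a$, its coefficients are meromorphic at $q=0$. The formal series $\partial_aF_s$ of (\ref{Z}) satisfy the same recursion, so they are the Laurent expansions of these functions. They therefore converge. By the identity theorem, their continuation defines a solution near every point of $\widetilde M$.

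We need two boundary regions. Let $q$ be small and the $a_\alpha$ distinct. The $A$ cycles can be kept on the line $\mathrm{Im}\,z=\frac12\mathrm{Im}\,\tau_0$. There $R$ tends to $e^{\pi^2m^2\partial_k^2/6}H$ as $q\to0$, and this polynomial has the simple roots $2\pi ia_\alpha$. So $(a,m,q)$ are coordinates in this region. Take a small circle around $a_{12}=m$, or around $m=0$, and join it to large $a$ by a path. Choose both to avoid the zeros of the leading $q$-coefficient of $\Delta$. By the extension principle, the instanton parts of the gradients stay holomorphic at $q=0$ along the path and the circle. Their $q$-coefficients are regular inside the circle, so by the maximum principle the series converge inside as well.

It follows that the gradients are regular at $m=0$, first for small $q$, and then for all $\tau_0$ by the extension principle. For $s\ge4$, each Taylor coefficient of $F_s$ in $m$ has negative degree in $a$, and Euler's relation recovers it from its gradient. So $F_s$ itself is holomorphic in the small mass region. It also follows from (\ref{Z}) that (\ref{gap}) holds near a general point of $a_{12}=m$. Since $\tau$ diverges there, this locus is an open piece $\Delta_w$ of the discriminant.

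Now we determine the monodromy. Every change of frame is a product of the following moves, and we let each move act on $Z$.
\begin{enumerate}
\item $a\to Ga$ and $a^D\to G^{-T}a^D$ with $G\in GL(N,\mathbb{Z})$, or $a\to a+mn$ with $n\in\mathbb{Z}^N$. We change variables in $Z$.
\item $a^D\to a^D+Ba+mn$, with $B$ an integer symmetric matrix and $n\in\mathbb{Z}^N$. We multiply $Z$ by $\exp(-\pi i(a\cdot Ba+2m\,n\cdot a)/\hbar)$.
\item $(\tilde a,\tilde a^D)=(a^D,-a)$. We set $\widetilde Z(\tilde a)=\hbar^{-N/2}\int d^Na\,e^{2\pi i\,a\cdot\tilde a/\hbar}Z(a)$, evaluated by formal stationary phase. This is defined because $\mathrm{Im}\,\tau>0$.
\end{enumerate}
Each move preserves (\ref{SWrel}) and evenness in $\ep_1,\ep_2$. We claim that it also commutes with $Z\mapsto\widehat Z_c$, up to a change of characteristic $c\to\tilde c$ and a numerical factor. The first move only relabels or shifts the summation lattice. The second multiplies $Z^{[\nu]}/Z$ by $e^{\pi i(\nu\cdot B\nu+n\cdot\nu)}$, which on $\mathbb{Z}^N+c'$ is a number times a linear phase.

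For the third move, write $\widetilde Z^{[\tilde\nu]}$ as a double integral over $a^{(1)},a^{(2)}$, and substitute $a^{(i)}=a+\ep_i\nu$ with continuous $\nu$. We have
\[
\sum_{i=1,2}\frac{(a+\ep_i\nu)\cdot(\tilde a+\ep_i\tilde\nu)}{\hbar^{(i)}}=\frac{a\cdot\tilde a}{\hbar}-\nu\cdot\tilde\nu,
\qquad \frac{(\ep_2-\ep_1)^2}{\hbar^{(1)}\hbar^{(2)}}=-\frac1\hbar .
\]
Hence, up to a numerical factor,
\be
\widetilde Z^{[\tilde\nu]}=\hbar^{-N/2}\int d^Na\,e^{2\pi i\,a\cdot\tilde a/\hbar}\int d^N\nu\,e^{-2\pi i\,\nu\cdot\tilde\nu}Z^{[\nu]} .
\ee
Expand around the stationary point in $a$. By (\ref{expand}), each term depends on $\nu$ as a polynomial times a Gaussian that decays on $\mathbb{R}^N$. Its formal and ordinary integrals agree, and Poisson summation over $\tilde\nu$ proves the claim.

Applied to the Gaussian $e^{\pi i\nu\cdot\tau\nu+2\pi i\nu\cdot(v+\xi)}$, the same steps give the usual transformation law of theta functions. So $\theta[c](v+\xi|\tau)$ and its counterpart with characteristic $\tilde c$ have the same zero divisor in the Jacobian. In a frame reached by continuation, (i) characterizes $\mathcal{C}+\mathbb{Z}^{2N}$ intrinsically. It consists of those $c$ for which this divisor is a translate of the one in (i) by a point of $\pi^*E$. Consequently, a product of moves that represents a loop in $M$ maps $\mathcal{C}$ to itself modulo $\mathbb{Z}^{2N}$, and takes solutions to solutions. By uniqueness, \emph{the continuation of $Z$ along a loop equals its transform under the corresponding moves, up to a constant factor}.

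We can now build single valued quantities. Let $T(y)$ be the Taylor polynomial of degree two of $F_0(a+y)$ in $y$. Define
\be\label{W}
\Psi(x)=(\det\Pi)^{1/2}\exp\frac{F(a+\Pi x)-T(\Pi x)}{\hbar},\qquad
W(x)=\exp\Big(-\frac\hbar2S^{ij}\partial_{x^i}\partial_{x^j}\Big)\Psi(x).
\ee
Give $x,\ep_1,\ep_2$ degree one. All $x$-dependent terms of $\log\Psi$ have positive degree, so each coefficient of $\hbar\log W$ is a finite sum over connected graphs. Neither $\Psi$ nor $W$ depends on $x^1$.

The first two moves leave $S$ unchanged, and change $\Psi$ at most by a numerical factor. Under the third move $\Pi\to\tau\Pi$ and $\Xi\to\tau\Xi+\Pi^{-T}$. Completing the square in the integral, we find, again up to a numerical factor,
\[
S\to S+X,\qquad \Psi\to\exp\Big(\frac\hbar2X^{ij}\partial_{x^i}\partial_{x^j}\Big)\Psi,\qquad X=\frac{1}{2\pi i}\Pi^{-1}\tau^{-1}\Pi^{-T}.
\]
So $W$ is invariant under all moves. Let $w^{(n,g)}_{i_1\dots i_p}$ be the $p$-th $x$-derivative at $x=0$ of the coefficient of $\ep^{2n}\hbar^g$ in $\hbar\log W$. Write $w^{(n,g)}$ when $p=0$. We have shown that the coefficients with $p\ge1$, and the derivatives $\partial_{u_j}w^{(n,g)}$, are single valued holomorphic functions on $M$.

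These functions lie in $\cO$. To see this, look near $\Delta_w$, near $m=0$ and near $q=0$. In each region the $A$ cycles stay on simple sheets away from $z=0$. So $\Pi$ is holomorphic and invertible, and $\Xi$ is meromorphic. The derivatives of $F$ that enter are meromorphic there too, as shown above. By the extension principle, multiplying by a power of $m\Delta(g_2^3-27g_3^2)$ gives an entire function on $\mathbb{C}^{N+3}$. It is homogeneous under the product of the two scalings, whose weights are all positive, so it is a polynomial.

The terms with $p=0$ need a separate argument. At genus one, $w^{(1,0)}=F^{(1,0)}$ and $w^{(0,1)}=F^{(0,1)}+\frac12\log\det\Pi$. By (\ref{gap}), the functions $w^{(1,0)}-\frac1{24}\log\Delta$ and $w^{(0,1)}+\frac1{12}\log\Delta$ are regular near $\Delta_w$. They are also regular near $m=0$. Their $u_j$-derivatives are thus polynomials in $u,m$ of negative mass dimension, and vanish. Up to constants,
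\be\label{genus1}
F^{(1,0)}=\frac1{24}\log\Delta,\qquad F^{(0,1)}=-\frac12\log\det\Pi-\frac1{12}\log\Delta .
\ee
These are the expected gravitational couplings, compared with instanton counting for $N=2,3$ in \cite{grav}. The discriminant in \cite{Huang} is the square of ours.

For $n+g\ge2$, the function $w^{(n,g)}$ is meromorphic near $\Delta_w$. The period of its differential around the discriminant vanishes there, and hence everywhere along this irreducible hypersurface. Such loops generate the first homology of the complement of $\Delta=0$ in $u$-space. So $w^{(n,g)}$ is single valued in $u$ at fixed $m,g_2,g_3$. Any loop in the remaining parameters can be lifted to the small mass region. For such a loop, the continuation of $F_s$ and its transform under the moves differ by a constant. Both are regular at $m=0$ and have mass dimension $2-s<0$, so this constant is zero. Thus $w^{(n,g)}$ is single valued on $M$, and lies in $\cO$ by the previous argument.

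Statement (A) now follows by inverting (\ref{W}):
\be\label{feyn}
\Psi(x)=\exp\Big(\frac\hbar2S^{ij}\partial_{x^i}\partial_{x^j}\Big)W(x).
\ee
At $x=0$ this writes $F^{(n,g)}$ as a sum over connected graphs, with propagator $S$ and vertices $w\in\cO$. A vertex with labels $(n',g')$ and valence $p$ has $3g'+2n'-3+p\ge0$, because $p\ge3$ when $n'=g'=0$. The sum of these numbers over the vertices is $3g+2n-3$ minus the number of edges. This gives the degree bound. Differentiating (\ref{feyn}) with respect to $S$ at fixed vertices gives $\partial\Psi/\partial S^{ij}=\frac\hbar2\partial_{x^i}\partial_{x^j}\Psi$. At $x=0$ this reads
\[
\frac{\partial F_+}{\partial S^{ij}}=\frac12\big(\hbar D_iD_jF_++D_iF_+D_jF_+\big),\qquad F_+=F-F_0,
\]
and its terms with $n+g\ge2$ are (\ref{HAE}). We show below that the $S^{ij}$ are algebraically independent, so the polynomial form is unique. The combination $S-\Pi^{-1}(4\pi\,\mathrm{Im}\,\tau)^{-1}\Pi^{-T}$ is invariant under the moves. Substituting it for $S$ gives the nonholomorphic amplitudes of \cite{BCOV}.

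For (B), move from $\Delta_w$ along a general path in the smooth locus of the discriminant, which is connected. The periods $a$ and the $u$-derivatives of $F+\hbar\gamma(t)$ stay single valued around the discriminant, and extend across it by the extension principle. The function $t$ continues to vanish on it, and $\det\Pi\ne0$ at general points. This proves (\ref{gap}). For uniqueness, consider the first amplitude at which two families with the stated properties differ. By (\ref{HAE}) the difference is independent of $S$, so it lies in $\cO$. It has no pole on $\Delta=0$ or on $m=0$. It is thus a polynomial in $u,m$ of negative dimension, and vanishes.

We turn to the modular anomaly, following the chain rule argument of \cite{Huang}. Let $\mathbb{K}$ be the field of rational functions of $\kappa_\alpha,E_4,E_6$. Expand $\lambda$, $\omega_i$ or $\eta^i$ in $m$ on the sheet $\alpha$. Each coefficient is a polynomial in $\wp,\wp'$ over $\mathbb{K}$, times $dz$. It is therefore cohomologous to $(b_0+b_1\wp)\,dz$ with $b_0,b_1\in\mathbb{K}$. By the Legendre relation its periods are
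\[
\oint_{A_\alpha}=b_0-\frac{\pi^2}{3}E_2\,b_1,\qquad \oint_{B_\alpha}-\tau_0\oint_{A_\alpha}=2\pi i\,b_1 .
\]
So $a,\Pi,\Xi,S$ and the $\cG^{(n,g)}$ with $n+g\ge2$ have mass expansions with coefficients in $\mathbb{K}[E_2]$. For all these differentials we obtain one rule,
\be
\partial_{E_2}\Big|_u\oint_{A_\alpha}=\frac{\pi i}{6}\Big(\oint_{B_\alpha}-\tau_0\oint_{A_\alpha}\Big).
\ee
Applied to $\omega_i$ and $\eta^i$, it gives $\partial_{E_2}\Pi=\frac{\pi i}6(\tau-\tau_0)\Pi$ and $\partial_{E_2}\Xi=\frac{\pi i}6[(\tau-\tau_0)\Xi+\Pi^{-T}]$. Applying it also to $\lambda$, and using (\ref{SWrel}) and (\ref{S}), we find
\be\label{E2}
\partial_{E_2}a\big|_u=-\frac1{12}\partial_a\cG^{(0,0)},\qquad
\partial_{E_2}S\big|_u=\frac1{12}\,h,\qquad h=\Pi^{-1}\Pi^{-T}.
\ee
The first formula shows that passing from fixed $a$ to fixed $u$ removes exactly the terms $(n_1,g_1)=(0,0),(n,g)$ from (\ref{MAE}). At fixed $u$, the amplitudes depend on $E_2$ only through $S$. Also $h^{ij}\Pi_{\alpha i}\Pi_{\beta j}=\delta_{\alpha\beta}$. Let $\mathcal{E}_{ij}$ be the left side of (\ref{HAE}) minus the right side, evaluated on the $\cG^{(n,g)}$. Then (\ref{MAE}) is equivalent to
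\be\label{trace}
\sum_{i,j\ge2}h^{ij}\,\mathcal{E}_{ij}=0 .
\ee
So the modular anomaly is the trace of the holomorphic anomaly. This proves one direction of (C). In particular the amplitudes of (\ref{Z}) obey (\ref{MAE}).

For the converse we use the monodromy group $\Gamma$ in $u$-space, at fixed general $m,\tau_0$. It acts on the Prym homology $V=\ker\pi_*$, of dimension $2N-2$, and we claim that it is Zariski dense in $Sp(V)$. The group is generated by loops around the discriminant. By (\ref{gap}), each loop acts as a transvection along a vanishing cycle in $V$, and the periods of the $\omega_j$ grow at most logarithmically there.

The vanishing cycles span $V$. Indeed, a rational cycle in $V$ orthogonal to all of them is invariant under $\Gamma$. Its periods against the $\omega_j$, $j\ge2$, are then entire functions of $u$. They have mass dimension $1-j<0$ and are regular at $m=0$, so they decay at large generic $u$ and vanish. Its period against $\omega_1$ is also zero, so the cycle is zero.

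For $N\ge3$ the discriminant in $u$-space is irreducible, so the vanishing cycles form one orbit up to sign. We now use Deligne's lemma \cite{Deligne}: a subgroup of $Sp(V)$ generated by the transvections along a single orbit that spans $V$ is Zariski dense. For $N=2$, two transvections along independent vectors already generate a dense subgroup of $SL(2)$. This proves the claim.

Take a symplectic basis of $V\otimes\mathbb{R}$ formed from the $A_\alpha$ and the $B_\alpha$ by the same orthonormal combinations, perpendicular to $U$. The periods of $\omega_i,\eta^i$, $i\ge2$, in this basis form a symplectic matrix. Its $A$ periods are an invertible matrix $\Pi'$ and the matrix $2\pi i\,\Pi'S$. For $i,j\ge2$ we have $h^{ij}=(\Pi'^{-1}\Pi'^{-T})^{ij}$. A polynomial relation among these periods, with coefficients rational in $u$, survives analytic continuation. By density it holds for every symplectic matrix. Every invertible $\Pi'$ and symmetric $S$ occur in some symplectic matrix. Hence the entries of $\Pi'$ and the $S^{ij}$, $2\le i\le j$, are algebraically independent over the rational functions.

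By (\ref{genus1}) and the closure of $\cO[S]$ under $D_i$, the $\mathcal{E}_{ij}$ are polynomials in $S$ with rational coefficients. They do not involve $\Pi'$. So (\ref{trace}) holds with $h$ replaced by an arbitrary nondegenerate symmetric matrix, and every $\mathcal{E}_{ij}$ vanishes. This completes the proof of (C). Combining (B) and (C), the holomorphic anomaly equations in the uniqueness statement may be replaced by the single equation (\ref{MAE}).

The proof uses the unitary gauge group through the blowup formula (\ref{KLT}) and the special point $P$ of the curve. We have not treated other gauge groups, the $N_f=4$ theory also considered in \cite{Huang}, or effects that are nonperturbative in $\ep_1,\ep_2$.

\end{document}
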